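\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defin}{Definition}

\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\Ex}{\mathbb E}
\newcommand{\tEx}{\tilde{\mathbb E}}
\newcommand{\tP}{\tilde P}
\newcommand{\Hr}{H_{\tilde\rho}}
\newcommand{\Rc}{R_{\textnormal{cutoff}}}
\newcommand{\Rcr}{R_{\textnormal{crit}}}
\newcommand{\Er}{E_{\textnormal r}}
\newcommand{\Esp}{E_{\textnormal{sp}}}
\newcommand{\Pe}{P_{\textnormal e}}
\newcommand{\Pefb}{P_{\textnormal e}^{\textnormal{fb}}}
\newcommand{\AB}{\mathscr A_{\textnormal B}}
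\newcommand{\AEve}{\mathscr A_{\textnormal E}}

\begin{document}

\title{Guessing on Defective Memories and the Reliability Function of the Gel'fand--Pinsker Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Storage on a noisy memory whose defects are known to the writer but not to the reader is studied. Such a memory is a Gel'fand--Pinsker channel. A sphere-packing bound is established that meets the random-coding exponent of Somekh-Baruch and Merhav and of Moulin and Wang above a critical rate. This determines the reliability function on an interval of rates ending at capacity, for every finite-alphabet channel that is not degenerate. The bound also holds with feedback, and for list decoding with large lists it is tight at all but countably many rates. The exponential growth of every moment of the number of guesses that the reader needs is determined at all rates, and so is the cutoff rate. The main tool is a change of measure in which the law of each output is tailored to the auxiliary chance variable of the Gel'fand--Pinsker converse. As an application, the privacy-exponent of the distributed-storage system of Bracher, Hof, and Lapidoth is found for the case where the two hints are stored on defective memories.
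\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that Alice stores a password, and that Bob must later guess it from what he reads. Bracher, Hof, and Lapidoth \cite{BHL} let Alice distribute two hints over two disks, one of which is revealed to an eavesdropper, Eve. They determined how large the $\rho$-th moment of Eve's number of guesses can be if that of Bob's must tend to one. Their disks are ideal: a disk of rate $R$ returns the $nR$ nats that were written on it.

A physical memory is noisy, and some of its cells are defective. The writer can locate the defects before writing, but the reader usually does not know where they are \cite{KT,HE}. The standard model is the channel of Gel'fand and Pinsker \cite{GP}, whose capacity is the maximum of $I(U;Y)-I(U;S)$. Here $S$ is the state of a cell, $Y$ is its output, and $U$ is an auxiliary chance variable. Capacity does not tell us what such a memory is worth to Bob, because guessing moments are dominated by atypical defects and atypical noise. We must know how unlikely the writer can make a bad reading. This is the question of the channel's reliability function.

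For channels without states, the reliability function is known above the critical rate, where the random-coding bound meets the sphere-packing bound \cite{SGB}, and the guessing exponent was found by Arikan \cite{Arikan}. For the Gel'fand--Pinsker channel, random-coding exponents were derived by Somekh-Baruch and Merhav \cite{SBM} and by Moulin and Wang \cite{MW}; see \cite{TM} for more recent achievability results. Upper bounds were given by Haroutunian \cite{MH} and by Tyagi and Narayan \cite{TN}. To our knowledge, no upper bound has been proved that meets the random-coding exponent for general channels, even at rates close to capacity.

We prove such a bound (Theorem~\ref{th:sp}). It determines the reliability function above a critical rate, with or without feedback, and the critical rate is strictly below capacity unless the channel is degenerate (Corollary~\ref{co:rel}). We also determine the guessing exponent and the cutoff rate of every order $\rho>0$ (Theorem~\ref{th:cutoff}). All the expressions are single-letter, with an explicit bound on the alphabet of $U$. Two results that are proved in \cite{BHL} then extend to defective memories. The privacy-exponent keeps its form, with the disks' rates replaced by the memories' cutoff rates (Theorem~\ref{th:privacy}). And if the zero-error feedback capacity is positive, then the feedback listsize capacity equals the cutoff rate (Corollary~\ref{co:all}); without states this is a theorem of Bunte and Lapidoth \cite{BLfb}.

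The obstacle to a converse is that the most harmful noise in the random-coding bound depends on $U$, whereas an arbitrary code has no $U$-codewords. The usual converse constructs $U_i$ from the message, the past outputs, and the future states, so $U_i$ itself depends on the noise. We resolve this circularity by generating the noise one cell at a time. Once the first $i-1$ outputs have been generated, the law of $U_i$ is fixed, and we can choose the noise in Cell~$i$ to be the worst for it. The resulting outputs depend on future states, but the Csisz\'ar sum identity does not mind this. We keep the cost of the change of measure within its budget by slowly adjusting the order $\rho$.

Both ingredients have precedents. A test channel that depends on an auxiliary chance variable is used by Graczyk, Lapidoth, Merhav, and Pfister \cite{GLMP} for guessing with a helper, and recursively-defined tilted laws appear in Oohama's work on strong converses \cite{Oohama}. Changing the order from subblock to subblock is the idea behind the proof, due to Augustin \cite{Augustin} and Nakibo\u{g}lu \cite{Nakiboglu}, of the sphere-packing bound for stateless channels with feedback. The rule by which we change it is a quadratic-drift rule of the kind used in queueing control \cite{Neely}. Our direct part uses the code and decoding metric of \cite{MW}, and we include it for completeness. The new results are the converses.

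Section~\ref{sec:notation} introduces the notation and the exponents. Section~\ref{sec:tilt} constructs the change of measure. The main results are stated in Section~\ref{sec:main}, discussed in Section~\ref{sec:discussion}, and proved in Section~\ref{sec:proofs}. Section~\ref{sec:storage} applies them to distributed storage, and Section~\ref{sec:summary} is a summary.

\section{Notation and Preliminaries}\label{sec:notation}

All alphabets are finite, and logarithms are natural. We write $a\wedge b$ and $a\vee b$ for the minimum and maximum, and $[a]^+$ for $a\vee 0$. Relative entropy is denoted $D(\cdot\|\cdot)$, and PMF stands for probability mass function.

\subsection{R\'enyi Entropy and Guessing}

Let $\rho>0$ and $\tilde\rho=1/(1+\rho)$. The conditional R\'enyi entropy of $(A,B)\sim P$ is
\[
\Hr(A|B)=\frac1\rho\log\sum_b\Bigl(\sum_a P(a,b)^{\tilde\rho}\Bigr)^{1+\rho}.
\]
It has the variational form \cite[Appendix~B]{BLtask}
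\begin{equation}\label{eq:var}
\Hr(A|B)=\max_{\tP}\Bigl\{H_{\tP}(A|B)-\rho^{-1}D(\tP\|P)\Bigr\},
\end{equation}
where the maximum is over all joint PMFs of $(A,B)$.

A guessing function $G(\cdot|b)$ is, for every $b$, a bijection from the alphabet $\mathcal A$ of $A$ onto $\{1,\ldots,|\mathcal A|\}$. Arikan \cite{Arikan} showed that
\begin{equation}\label{eq:arikan}
\bigl(1+\log|\mathcal A|\bigr)^{-\rho}e^{\rho\Hr(A|B)}\le\min_G\Ex\bigl[G(A|B)^\rho\bigr]\le e^{\rho\Hr(A|B)}.
\end{equation}

\subsection{The Memory and Its Exponents}

A \emph{memory} is specified by a positive PMF $P_S$ on $\cS$ and a transition law $W(y|s,x)$ from $\cS\times\cX$ to $\cY$. The states $S^n$ of its $n$ cells are IID $P_S$ and independent of the message $M$. An \emph{encoder with feedback} writes $X_i=x_i(M,S^n,Y^{i-1})$ in Cell~$i$, so the joint law of $(M,S^n,Y^n)$ is
\begin{equation}\label{eq:law}
P(m,s^n,y^n)=P_M(m)\prod_{i=1}^nP_S(s_i)\,W\bigl(y_i\big|s_i,x_i(m,s^n,y^{i-1})\bigr).
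\end{equation}
Without feedback, $x_i$ does not depend on $y^{i-1}$. The reader sees only $Y^n$.

A \emph{test channel} is a transition law $V(y|s,x)$ or $V(y|u,s,x)$ that vanishes wherever $W(y|s,x)$ does. For a PMF $\pi$ on $\cU\times\cS\times\cX$ and a test channel $V$, define
\begin{align*}
D(V\|W|\pi)&=\sum_{u,s,x}\pi(u,s,x)\,D\bigl(V(\cdot|u,s,x)\big\|W(\cdot|s,x)\bigr),\\
J(\pi,V)&=I(U;Y)-I(U;S),\qquad (U,S,X,Y)\sim\pi\times V.
\end{align*}
Both are convex in $V$. We denote the $\cS$-marginal of $\pi$ by $\pi_S$. The capacity $C$ is the maximum of $J(\pi,W)$ subject to $\pi_S=P_S$ \cite{GP}.

For $\rho\ge0$ and a PMF $Q$ on $\cS$, let
\begin{equation}\label{eq:E0}
E_0(\rho,Q)=\sup_{\pi\colon\pi_S=Q}\ \min_V\Bigl\{D(V\|W|\pi)+\rho J(\pi,V)\Bigr\},
\end{equation}
where $\cU$ ranges over all finite sets and $V$ may depend on $u$.

\begin{lemma}[Properties of $E_0$]\label{le:E0}
\leavevmode
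\begin{enumerate}
\item For $\rho>0$, a test channel $V$ attains the minimum in \eqref{eq:E0} if, and only if, for every $(u,s,x)$ of positive probability the quantity
\begin{equation}\label{eq:kkt}
\log\frac{V(y|u,s,x)}{W(y|s,x)}+\rho\log\frac{P_{Y|U}(y|u)}{P_Y(y)}
\end{equation}
is finite and the same for all $y$ with $W(y|s,x)>0$. Here $P_{Y|U}$ and $P_Y$ are computed under $\pi\times V$.
\item The supremum in \eqref{eq:E0} is attained with $|\cU|\le|\cS|+|\cY|$, and $E_0$ is continuous in $(\rho,Q)$.
\item The ratio $E_0(\rho,Q)/\rho$ is nonnegative and nonincreasing in $\rho>0$. Moreover, $E_0(0,Q)=0$ and $E_0(\rho,P_S)\le\rho C$.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:E0}.
\end{proof}

Our results are expressed in terms of
\begin{align}
\Rc(\rho)&=\frac1\rho\min_Q\Bigl\{D(Q\|P_S)+E_0(\rho,Q)\Bigr\},\label{eq:Rc}\\
E_L(R)&=\min_Q\Bigl\{D(Q\|P_S)+\max_{0\le\rho\le L}\bigl(E_0(\rho,Q)-\rho R\bigr)\Bigr\},\quad L=1,2,\ldots,\label{eq:EL}\\
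\Esp(R)&=\min_Q\Bigl\{D(Q\|P_S)+\sup_{\rho\ge0}\bigl(E_0(\rho,Q)-\rho R\bigr)\Bigr\},\label{eq:Esp}
\end{align}
where $\Esp(R)$ may be infinite. The function $E_L$ is $L$-Lipschitz in $R$. The expression in braces in \eqref{eq:EL} is continuous in $Q$ and increases, as $L$ grows, to the one in \eqref{eq:Esp}. By compactness,
\begin{equation}\label{eq:ELlimit}
\lim_{L\to\infty}E_L(R)=\Esp(R).
\end{equation}
We write $\Er$ for $E_1$. By convexity in $V$ we may exchange the maximum over $\rho$ with the minimum over $V$, so
\begin{equation}\label{eq:Er}
\Er(R)=\min_Q\max_{\pi\colon\pi_S=Q}\min_V\Bigl\{D(Q\|P_S)+D(V\|W|\pi)+\bigl[J(\pi,V)-R\bigr]^+\Bigr\}.
\end{equation}
This is the random-coding exponent of \cite{SBM,MW}.

\section{Tilting the Memory}\label{sec:tilt}

In this section we construct the change of measure on which our converses rest. Fix a PMF $Q$ on $\cS$, with support $\cS_Q$, and some $\epsilon>0$. It is convenient to work with $\tau=1/\rho$. For a PMF $\mu$ on $\cS\times\cX$ and a test channel $V(y|s,x)$, we denote the induced output PMF by $\mu V$.

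The optimal test channel in \eqref{eq:E0} depends on all of $\pi$. The first lemma shows that we lose almost nothing if we choose $V(\cdot|u,\cdot,\cdot)$ knowing only the conditional law $\mu$ of $(S,X)$ given $U=u$.

\begin{lemma}[A Local Rule]\label{le:local}
For every $\tau>0$ there exist a positive PMF $q$ on $\cY$ and a function $\lambda\colon\cS_Q\to\mathbb R$ with $\sum_sQ(s)\lambda(s)=0$ such that the following holds. For every PMF $\mu$ on $\cS_Q\times\cX$ there is a test channel $V_\mu(y|s,x)$ for which
\begin{multline}\label{eq:local}
D(\mu V_\mu\|q)+H(\mu_S)-H(Q)+\tau D(V_\mu\|W|\mu)\\
\le\tau E_0(1/\tau,Q)+\epsilon+\sum_s\mu_S(s)\lambda(s).
\end{multline}
\end{lemma}

\begin{proof}
Define
\[
\psi(\mu,q)=\min_V\Bigl\{D(\mu V\|q)+\tau D(V\|W|\mu)\Bigr\}+H(\mu_S)-H(Q).
\]
We view $\pi$ as a finite mixture of the PMFs $\mu_u=\pi(\cdot,\cdot|u)$, and we set $\Psi(\pi,q)=\sum_u\pi(u)\psi(\mu_u,q)$. Since $I(U;Y)$ is the minimum over $q$ of $\sum_u\pi(u)D(P_{Y|U=u}\|q)$, every $\pi$ with $\pi_S=Q$ satisfies
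\begin{equation}\label{eq:minq}
\min_q\Psi(\pi,q)=\min_V\bigl\{J(\pi,V)+\tau D(V\|W|\pi)\bigr\}\le\tau E_0(1/\tau,Q).
\end{equation}

Let $\mathcal Q$ comprise the PMFs of the form $e^{-\epsilon}q'+(1-e^{-\epsilon})/|\cY|$, where $q'$ is a PMF on $\cY$. Restricting $q$ to $\mathcal Q$ increases the left-hand side of \eqref{eq:minq} by at most $\epsilon$. On the compact convex set $\mathcal Q$, the function $\Psi(\pi,\cdot)$ is continuous, and it is convex because relative entropy is jointly convex. Moreover, $\Psi(\cdot,q)$ is affine on the convex set of finite mixtures with $\pi_S=Q$. By the minimax theorem \cite{Fan}, there is thus a single $q\in\mathcal Q$ for which
\[
\Psi(\pi,q)\le\tau E_0(1/\tau,Q)+\epsilon\quad\text{whenever }\pi_S=Q.
\]

For this $q$ and a PMF $Q'$ on $\cS_Q$, let $g(Q')$ be the supremum of $\Psi(\pi,q)$ subject to $\pi_S=Q'$. The function $g$ is bounded and concave, and $Q$ lies in the relative interior of its domain. Hence there is a $\lambda$ for which
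\[
g(Q')\le g(Q)+\sum_s\bigl(Q'(s)-Q(s)\bigr)\lambda(s)\quad\text{for all }Q'.
\]
By adding a constant to $\lambda$ we can make its mean under $Q$ zero. Since $\psi(\mu,q)\le g(\mu_S)$, the test channel that attains $\psi(\mu,q)$ satisfies \eqref{eq:local}.
\end{proof}

We next apply this rule cell by cell. Let $\{\tau_b\}_{b\in\cB}$ be a finite family of positive numbers, and let $q_b$, $\lambda_b$, and $V_{b,\mu}$ be what Lemma~\ref{le:local} provides for $\tau=\tau_b$. Given a PMF for $M$ and an encoder with feedback, we define the \emph{tilted law} $\tP$ of $(M,S^n,Y^n)$ recursively. First draw $M$, and independently of it draw $S^n$ IID $Q$. Once the law of $(M,S^n,Y^{i-1})$ has been defined, proceed as follows.
\begin{enumerate}
\item Select an index $B_i\in\cB$ as a function of $(M,S^n,Y^{i-1})$, and set
\[
U_i=\bigl(M,B^i,Y^{i-1},S_{i+1}^n\bigr).
\]
\item Let $\mu_i$ be the conditional law of $(S_i,X_i)$ given $U_i$, computed under the law defined so far. Let $V_i=V_{B_i,\mu_i}$. Both $\mu_i$ and $V_i$ are functions of $U_i$.
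\item Given $(M,S^n,Y^{i-1})$, draw $Y_i$ according to $V_i(\cdot|S_i,X_i)$.
\end{enumerate}
We write $\tEx$ for expectation under $\tP$. The \emph{cost} of Cell~$i$ is
\[
d_i=D\bigl(V_i(\cdot|S_i,X_i)\big\|W(\cdot|S_i,X_i)\bigr).
\]
It is a function of $(M,S^n,Y^{i-1})$, so the selection of $B_i$ may depend on $d_1,\ldots,d_{i-1}$.

\begin{lemma}[Information versus Cost]\label{le:tilt}
If the sequence $B^n$ takes at most $N$ values, then under $\tP$
\begin{equation}\label{eq:tilt}
I(M;Y^n)\le\log N+n\epsilon+\sum_{i=1}^n\tEx\Bigl[\tau_{B_i}\bigl(E_0(1/\tau_{B_i},Q)-d_i\bigr)+\lambda_{B_i}(S_i)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
All entropies are computed under $\tP$. Let $h_i=H(B^i,Y^i,S_{i+1}^n|M)$, so $h_0=nH(Q)$ and $h_n=H(B^n,Y^n|M)$. By the chain rule,
\begin{align*}
h_i-H(Y_i|U_i)&=H(B^i,Y^{i-1},S_{i+1}^n|M)\\
&=H(B^i,Y^{i-1},S_i^n|M)-H(S_i|U_i)\\
&\ge h_{i-1}-H(S_i|U_i).
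\end{align*}
Summing over $i$ yields
\begin{equation}\label{eq:telescope}
H(B^n,Y^n|M)\ge\sum_{i=1}^n\bigl(H(Y_i|U_i)-H(S_i|U_i)+H(Q)\bigr).
\end{equation}
Comparing the law of $(B^n,Y^n)$ with $N^{-1}\prod_iq_{b_i}(y_i)$ yields
\begin{equation}\label{eq:output}
H(B^n,Y^n)\le\log N+\sum_{i=1}^n\tEx\Bigl[\log\frac1{q_{B_i}(Y_i)}\Bigr].
\end{equation}
The conditional law of $Y_i$ given $U_i$ is $\mu_iV_i$, and $B_i$ is part of $U_i$. Subtracting \eqref{eq:telescope} from \eqref{eq:output} thus gives
\[
I(M;B^n,Y^n)\le\log N+\sum_{i=1}^n\tEx\Bigl[D(\mu_iV_i\|q_{B_i})+H\bigl((\mu_i)_S\bigr)-H(Q)\Bigr].
\]
We now apply \eqref{eq:local} to each summand. The claim follows because
\[
D(V_i\|W|\mu_i)=\tEx[d_i|U_i]\quad\text{and}\quad\sum_s(\mu_i)_S(s)\lambda_{B_i}(s)=\tEx\bigl[\lambda_{B_i}(S_i)\big|U_i\bigr].\qedhere
\]
\end{proof}

\section{Problem Statement and Main Results}\label{sec:main}

A message $M$ is drawn uniformly from a set $\cM$ of size $\lceil e^{nR}\rceil$, where $R>0$, and is written on $n$ cells. We consider two tasks for the reader.

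In the \emph{guessing version} he guesses $M$ from $Y^n$. We denote by $\mathscr A(n,R)$ the minimum of $\Ex[G(M|Y^n)^\rho]$ over all guessing functions and all encoders without feedback.

In the \emph{decoding version} he produces a list of at most $L$ messages, and he errs if $M$ is not in it. Ordinary decoding corresponds to $L=1$. We denote by $\Pe(n,R,L)$ the least probability of error without feedback.

With feedback we write $\mathscr A^{\textnormal{fb}}$ and $\Pefb$. Allowing the encoder to randomize would not reduce any of these quantities.

\subsection{A Finite-Blocklength Result}

Our first result limits how much a memory can help in guessing a chance variable $Z$ of arbitrary law, in the presence of arbitrary side information $T$.

\begin{theorem}[How Much a Memory Can Help Guessing]\label{th:oneshot}
Let $(Z,T,M)$ have any joint PMF. Given $(Z,T,M)$, let $(S^n,Y^n)$ be generated from $M$ as in \eqref{eq:law} by any encoder with feedback. Then, for every $\rho>0$,
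\begin{equation}\label{eq:oneshot}
\Hr(Z|T,Y^n)\ge\Hr(Z|T)-n\Rc(\rho).
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfOneshot}.
\end{proof}

\subsection{Asymptotic Results}

The bound \eqref{eq:oneshot} is asymptotically tight:

\begin{theorem}[Guessing Exponent and Cutoff Rate]\label{th:cutoff}
For every $\rho>0$ and $R>0$,
\[
\lim_{n\to\infty}\frac{\log\mathscr A(n,R)}n=\lim_{n\to\infty}\frac{\log\mathscr A^{\textnormal{fb}}(n,R)}n=\rho\bigl[R-\Rc(\rho)\bigr]^+.
\]
If $R<\Rc(\rho)$, then there are encoders without feedback, guessing functions, and some $\gamma>0$ such that, for all large $n$,
\begin{equation}\label{eq:toOne}
\max_{m\in\cM}\Ex\bigl[G(M|Y^n)^\rho\,\big|\,M=m\bigr]\le1+e^{-n\gamma}.
\end{equation}
\end{theorem}

\begin{proof}
The lower bounds follow from \eqref{eq:arikan}, from $G\ge1$, and from Theorem~\ref{th:oneshot} with $Z=M$ and $T$ null. For the direct part see Appendix~\ref{app:direct}.
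\end{proof}

The next theorem is our main result. In it $\Esp(R-)$ denotes the limit of the nonincreasing function $\Esp$ from the left.

\begin{theorem}[Sphere-Packing Bound]\label{th:sp}
For every $R>0$ and every positive integer $L$,
\begin{equation}\label{eq:direct}
\liminf_{n\to\infty}-\frac1n\log\Pe(n,R,L)\ge E_L(R).
\end{equation}
Conversely, for every sequence of list sizes with $\log L_n=o(n)$,
\begin{equation}\label{eq:converse}
\limsup_{n\to\infty}-\frac1n\log\Pefb(n,R,L_n)\le\Esp(R-).
\end{equation}
\end{theorem}

\begin{proof}
See Section~\ref{sec:pfSp} for \eqref{eq:converse} and Appendix~\ref{app:direct} for \eqref{eq:direct}.
\end{proof}

\begin{defin}[Critical Rate and Degenerate Memories]\label{de:crit}
The \emph{critical rate} $\Rcr$ is the infimum of all $R_0\ge0$ such that $\Er(R)=\Esp(R)$ for every $R>R_0$. A memory is \emph{degenerate} if, for some capacity-achieving $\pi$, the information density $\log\bigl(P_{Y|U}(Y|U)/P_Y(Y)\bigr)$ is under $\pi\times W$ a deterministic function of $(U,S,X)$.
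\end{defin}

Without states, degeneracy means that the channel's dispersion is zero.

\begin{corollary}[Reliability Function]\label{co:rel}
For every $R>\Rcr$,
\[
\lim_{n\to\infty}-\frac1n\log\Pe(n,R,1)=\lim_{n\to\infty}-\frac1n\log\Pefb(n,R,1)=\Er(R).
\]
If the memory is not degenerate, then $\Rcr<C$. In particular, $\Rcr<C$ whenever $C>0$ and some output has positive probability under every pair $(s,x)$.
\end{corollary}

\begin{proof}
See Section~\ref{sec:pfCo}.
\end{proof}

The critical rate plays no role if the lists are large, or if the writer can resolve a list without error. The latter is possible when the \emph{zero-error feedback capacity is positive}, i.e., when some fixed number of cells suffices to convey one bit with feedback and with no errors. The memories with this property are characterized in \cite{BLzero}. The \emph{feedback listsize capacity} of order $\rho$ is the supremum of the rates at which feedback encoders can drive to one the $\rho$-th moment of the number of messages that have positive posterior probability.

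\begin{corollary}[Low Rates and Lists]\label{co:all}
Let $R>0$ satisfy $\Esp(R-)=\Esp(R)$, as do all but countably many rates.
\begin{enumerate}
\item With or without feedback, the upper and lower error exponents of list-of-$L$ decoding tend to $\Esp(R)$ as $L$ tends to infinity.
\item If the zero-error feedback capacity is positive, then
\[
\lim_{n\to\infty}-\frac1n\log\Pefb(n,R,1)=\Esp(R),
\]
and the feedback listsize capacity of every order $\rho>0$ is $\Rc(\rho)$.
\end{enumerate}
\end{corollary}

\begin{proof}
See Section~\ref{sec:pfCo}.
\end{proof}

\section{Discussion}\label{sec:discussion}

\begin{remark}[\textbf{Why Is the Tilted Law Not Memoryless?}]
The classical argument, which is followed in \cite{TN}, replaces $W$ by a memoryless channel $V(y|s,x)$ over which the code must fail. The auxiliary chance variable is then optimized after $V$ has been fixed. In \eqref{eq:Er} the order is the opposite, and by \eqref{eq:kkt} the best $V$ in general depends on $u$. The tilted law has both of these features, because $V_i$ is chosen after the law of $U_i$ is known and is a function of $U_i$. It need not describe a physical channel. It only needs to be close to \eqref{eq:law} in likelihood ratio.
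\end{remark}

\begin{remark}[\textbf{Why Does the Order Vary?}]
With a fixed order, Lemma~\ref{le:tilt} bounds one linear combination of the information and the expected cost. This suffices for guessing. For decoding we must bound the two separately, and we must bound the cost with high probability, since otherwise the errors might occur only where the cost is large. We therefore increase $\tau$ when the accumulated cost exceeds its budget. Changing $\tau$ changes the reference PMF $q$ and must be disclosed in $U_i$, for which \eqref{eq:tilt} charges $\log N$. This charge is negligible because the number of changes does not grow with $n$.
\end{remark}

\begin{remark}[\textbf{What Is Not Determined?}]
For ordinary decoding without feedback, we do not determine the reliability function below the critical rate. That problem contains the corresponding one for channels without states. For a degenerate memory the critical rate can equal $C$. Theorems~\ref{th:oneshot}--\ref{th:sp} and Corollary~\ref{co:all} do not require nondegeneracy.
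\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{A Proof of Theorem~\ref{th:oneshot}}\label{sec:pfOneshot}

Let $Q$ attain the minimum in \eqref{eq:Rc}, and let $\tP_{Z,T}$ attain the maximum in \eqref{eq:var} for $\Hr(Z|T)$. Draw $M'=(Z,T,M)$ according to $\tP_{Z,T}\times P_{M|Z,T}$. Construct the tilted law with $M'$ as the message and with the single value $\tau=1/\rho$. Since $N=1$ and $\tEx[\lambda(S_i)]=0$, Lemma~\ref{le:tilt} gives
\begin{equation}\label{eq:fixedOrder}
I_{\tP}(M';Y^n)+\frac1\rho\sum_{i=1}^n\tEx[d_i]\le\frac n\rho E_0(\rho,Q)+n\epsilon.
\end{equation}
The relative entropy between the tilted and the true law of $(M',S^n,Y^n)$ is
\[
\Delta=D(\tP_{Z,T}\|P_{Z,T})+nD(Q\|P_S)+\sum_{i=1}^n\tEx[d_i].
\]
Consequently,
\begin{align*}
\Hr(Z|T,Y^n)&\stackrel{(a)}\ge H_{\tP}(Z|T,Y^n)-\Delta/\rho\\
&\stackrel{(b)}\ge H_{\tP}(Z|T)-I_{\tP}(M';Y^n)-\Delta/\rho\\
&\stackrel{(c)}\ge\Hr(Z|T)-n\Rc(\rho)-n\epsilon,
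\end{align*}
where $(a)$ follows from \eqref{eq:var} because marginalization cannot increase relative entropy; $(b)$ holds because $I(Z;Y^n|T)\le I(M';Y^n)$; and $(c)$ follows from \eqref{eq:fixedOrder} and the choice of $Q$ and $\tP_{Z,T}$. Since $\epsilon>0$ is arbitrary, this proves \eqref{eq:oneshot}.\qed

\subsection{A Proof of the Converse Part of Theorem~\ref{th:sp}}\label{sec:pfSp}

Fix $R'\in(0,R)$, $\gamma>0$, and a PMF $Q$ for which
\[
E=\sup_{\rho\ge0}\bigl(E_0(\rho,Q)-\rho R'\bigr)
\]
is finite. (If no such pair $(R',Q)$ exists, then there is nothing to prove.) Set $\zeta=(R-R')/3$. We shall show that, for all large $n$,
\begin{equation}\label{eq:goal}
\Pefb(n,R,L_n)\ge\frac\zeta{2R}\,e^{-n(D(Q\|P_S)+E+2\gamma)}.
\end{equation}
This implies \eqref{eq:converse} upon letting $\gamma$ tend to zero, minimizing over $Q$, and letting $R'$ increase to $R$.

Note that $E\ge0$ and that
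\begin{equation}\label{eq:tangent}
\tau E_0(1/\tau,Q)\le R'+\tau E\quad\text{for all }\tau>0.
\end{equation}
Let $c$ be the largest of $1$, $E$, and the numbers $\log\bigl(1/W(y|s,x)\bigr)$ with $W(y|s,x)>0$. Every cost then satisfies $0\le d_i\le c$. Choose
\begin{equation}\label{eq:constants}
\epsilon=\frac\zeta{2(1+c)},\qquad\kappa=\frac{2R^2}{\zeta\gamma^2},\qquad K=\Bigl\lceil\frac{4c^2\kappa}\zeta\Bigr\rceil.
\end{equation}
These constants do not depend on $n$. Consider any encoder with feedback and any list decoder. All $o(1)$ and $O(\sqrt n)$ terms below are uniform over these.

\medskip\noindent\textbf{Step 1: Selecting the orders.}
Let $\cB=\{0,1,\ldots,\lfloor cK\rfloor\}$ and $\tau_b=\epsilon+\kappa b/K$. Define the normalized excess cost
\[
\theta_i=\frac1n\sum_{j=1}^i(d_j-E),\qquad\theta_0=0,
\]
so $|\theta_i-\theta_{i-1}|\le c/n$ and $|\theta_i|\le c$. Divide the cells into at most $K$ consecutive subblocks, each of length at most $\lceil n/K\rceil$. If Cell~$i$ lies in the subblock that begins with Cell~$i_0+1$, select
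\[
B_i=\bigl\lfloor K[\theta_{i_0}]^+\bigr\rfloor.
\]
With $M$ uniform, this defines a tilted law $\tP$. The sequence $B^n$ takes at most $N=(cK+1)^K$ values. Since $|\theta_{i-1}-\theta_{i_0}|\le c/K$,
\begin{equation}\label{eq:track}
\bigl|\tau_{B_i}-\kappa[\theta_{i-1}]^+\bigr|\le\epsilon+\frac{2c\kappa}K.
\end{equation}
By Lemma~\ref{le:tilt} and \eqref{eq:tangent},
\begin{equation}\label{eq:start}
\frac{I_{\tP}(M;Y^n)}n\le R'+\epsilon+\frac{\log N}n+\tEx\Bigl[\sum_{i=1}^n\tau_{B_i}(\theta_{i-1}-\theta_i)\Bigr]+\frac1n\tEx\Bigl[\sum_{i=1}^n\lambda_{B_i}(S_i)\Bigr].
\end{equation}

\medskip\noindent\textbf{Step 2: Bounding the two sums.}
The index $B_i$ is constant on each subblock $\mathcal I$. Under $\tP$ the states are IID $Q$, and each of the finitely many functions $\lambda_b$ has mean zero under $Q$. Hence,
\begin{equation}\label{eq:lambda}
\tEx\Bigl[\sum_{i=1}^n\lambda_{B_i}(S_i)\Bigr]\le\sum_{\mathcal I}\sum_{b\in\cB}\tEx\Bigl|\sum_{i\in\mathcal I}\lambda_b(S_i)\Bigr|=O(\sqrt n).
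\end{equation}

For the other sum, let $\Lambda(\theta)=\frac12([\theta]^+)^2$. Its derivative $[\theta]^+$ is $1$-Lipschitz, so
\[
\Lambda(\theta_i)\le\Lambda(\theta_{i-1})+[\theta_{i-1}]^+(\theta_i-\theta_{i-1})+\frac{c^2}{2n^2}.
\]
We sum this over $i$ and use \eqref{eq:track} and $\sum_i|\theta_i-\theta_{i-1}|\le c$. This shows that every realization satisfies
\begin{equation}\label{eq:drift}
\sum_{i=1}^n\tau_{B_i}(\theta_{i-1}-\theta_i)\le-\kappa\Lambda(\theta_n)+\epsilon c+\frac{2c^2\kappa}K+\frac{\kappa c^2}{2n}.
\end{equation}
By \eqref{eq:constants}, $\epsilon(1+c)+2c^2\kappa/K\le\zeta$. Substituting \eqref{eq:lambda} and \eqref{eq:drift} into \eqref{eq:start} and recalling that $R'+\zeta=R-2\zeta$, we obtain
\begin{equation}\label{eq:key}
\frac{I_{\tP}(M;Y^n)}n+\kappa\,\tEx\bigl[\Lambda(\theta_n)\bigr]\le R-2\zeta+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: Errors occur at small cost.}
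Both terms on the left-hand side of \eqref{eq:key} are nonnegative, so the right-hand side bounds each of them. Let $\mathcal E$ be the event that $M$ is not in the decoder's list. Fano's inequality for lists states that
\[
\log|\cM|-I_{\tP}(M;Y^n)\le\log2+\log L_n+\tP(\mathcal E)\log|\cM|,
\]
so $\tP(\mathcal E)\ge2\zeta/R-o(1)$. By Markov's inequality, for all large $n$,
\[
\tP(\theta_n>\gamma)\le\frac{\tEx[\Lambda(\theta_n)]}{\gamma^2/2}\le\frac{2R}{\kappa\gamma^2}=\frac\zeta R.
\]
Therefore,
\begin{equation}\label{eq:cheap}
\tP\bigl(\mathcal E\cap\{\theta_n\le\gamma\}\bigr)\ge\frac\zeta R-o(1).
\end{equation}

\medskip\noindent\textbf{Step 4: Changing the measure.}
The logarithm of the ratio of $\tP(M,S^n,Y^n)$ to $P(M,S^n,Y^n)$ is
\[
\imath=\sum_{i=1}^n\log\frac{Q(S_i)}{P_S(S_i)}+\sum_{i=1}^n\Bigl(\log\frac{V_i(Y_i|S_i,X_i)}{W(Y_i|S_i,X_i)}-d_i\Bigr)+n(E+\theta_n).
\]
Under $\tP$ the first sum has IID terms of mean $D(Q\|P_S)$. The $i$-th term of the second sum has conditional mean zero given $(M,S^n,Y^{i-1})$, so these terms are uncorrelated. Each has variance at most $2|\cY|+2c^2$, because $v\log^2v\le1$ for $0<v\le1$. By Chebyshev's inequality, with $\tP$-probability $1-o(1)$,
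\[
\imath\le n\bigl(D(Q\|P_S)+\gamma+E+\theta_n\bigr).
\]
Let $\mathcal E'$ be the event that $\mathcal E$ occurs and $\imath\le n(D(Q\|P_S)+E+2\gamma)$. By \eqref{eq:cheap}, $\tP(\mathcal E')\ge\zeta/(2R)$ for all large $n$. Hence,
\[
P(\mathcal E)\ge\tEx\bigl[e^{-\imath}\,\mathbf 1_{\mathcal E'}\bigr]\ge\frac\zeta{2R}\,e^{-n(D(Q\|P_S)+E+2\gamma)},
\]
which is \eqref{eq:goal}.\qed

\subsection{A Proof of Corollaries~\ref{co:rel} and \ref{co:all}}\label{sec:pfCo}

We begin with Corollary~\ref{co:rel}. If $R>\Rcr$, then $\Esp(R-)=\Er(R)$ by the continuity of $\Er$. Since $\Pefb\le\Pe$, the two limits follow from Theorem~\ref{th:sp}.

Suppose that $E_0(1,P_S)=C$, and let $\pi$ attain the supremum in \eqref{eq:E0}. Then
\[
C=\min_V\bigl\{D(V\|W|\pi)+J(\pi,V)\bigr\}\le J(\pi,W)\le C.
\]
Thus $\pi$ achieves capacity and $V=W$ is a minimizer, and by \eqref{eq:kkt} the memory is degenerate.

A memory that is not degenerate therefore satisfies $E_0(1,P_S)<C$. By continuity there exist $a>0$ and $R_a<C$ such that $E_0(1,Q)\le R_a$ whenever $D(Q\|P_S)\le a$. Let $R>R_a\vee(C-a)$. The choice $Q=P_S$ shows that $\Er(R)\le[C-R]^+<a$, so the $Q$ that attains $\Er(R)$ satisfies $D(Q\|P_S)\le a$. For this $Q$ and every $\rho\ge1$, Part~3 of Lemma~\ref{le:E0} gives
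\[
E_0(\rho,Q)-\rho R\le\rho(R_a-R)<0.
\]
Orders above one thus do not contribute to the supremum in \eqref{eq:Esp}, and $\Esp(R)=\Er(R)$. This proves that $\Rcr<C$.

Finally, suppose that the memory is degenerate and that $W(y_0|s,x)>0$ for all $(s,x)$. Under the $\pi$ of Definition~\ref{de:crit}, the ratio $P_{Y|U}(y|u)/P_Y(y)$ equals $a_u=P_{Y|U}(y_0|u)/P_Y(y_0)$ for every $y$ in the support of $P_{Y|U}(\cdot|u)$. This implies that $a_u\ge1$. The mean of $a_U$ is one, so $a_U=1$ almost surely. Hence $I(U;Y)=0$ and $C=0$. This proves the last claim of Corollary~\ref{co:rel}.

We turn to Corollary~\ref{co:all}. Part~1 follows from Theorem~\ref{th:sp} and \eqref{eq:ELlimit}. For Part~2, fix $L$ and use a list-of-$L$ code on all but a constant number of cells. Through the feedback the writer learns the list, and she uses the remaining cells to convey, without error, the position of $M$ in it. Since $E_L$ is continuous, this achieves the exponent $E_L(R)$. The claim on $\Pefb$ now follows from \eqref{eq:ELlimit} and \eqref{eq:converse}.

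For the listsize capacity we use the device of \cite[Corollary~11]{BHL}. If $R<\Rc(\rho)$, the writer uses a code satisfying \eqref{eq:toOne} and then conveys $\lfloor\log_2G(M|Y^n)\rfloor$ without error on $O(\log n)$ further cells. At most $G(M|Y^n)$ messages share this value, so the $\rho$-th moment of the list size tends to one. Conversely, a reader who first guesses the messages of positive posterior probability needs no more guesses than there are such messages. By Theorem~\ref{th:cutoff}, no rate above $\Rc(\rho)$ is achievable.\qed

\section{Distributed Storage on Defective Memories}\label{sec:storage}

We now return to the problem of \cite{BHL}. Fix $\rho>0$. Let $Z^n$ be a password and $T^n$ side information that is available to all parties, and assume that
\[
H=\lim_{n\to\infty}\frac1n\Hr(Z^n|T^n)
\]
exists. Alice maps $(Z^n,T^n)$, possibly at random, to hints $M_1$ and $M_2$ that take values in finite sets of her choice. At Location~$k$, the hint $M_k$ is written on $n$ cells of Memory~$k$ by an encoder that knows the states of that memory only. The two memories operate independently and may have different laws. We denote their outputs by $Y_1^n$ and $Y_2^n$.

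Bob reads both memories. Eve reads one, which is chosen in her favor by a genie who knows everything. Their ambiguities are
\begin{align*}
\AB&=\min_G\Ex\bigl[G(Z^n|T^n,Y_1^n,Y_2^n)^\rho\bigr],\\
\AEve&=\min_{G_1,G_2}\Ex\bigl[G_1(Z^n|T^n,Y_1^n)^\rho\wedge G_2(Z^n|T^n,Y_2^n)^\rho\bigr].
\end{align*}
As in \cite{BHL}, the \emph{privacy-exponent} is the supremum of $\liminf_n\frac1n\log\AEve$ over all sequences of schemes for which $\AB$ tends to one. It is $-\infty$ if there is no such sequence.

\begin{theorem}[Privacy-Exponent]\label{th:privacy}
If the two memories have positive cutoff rates $R_1$ and $R_2$ of order $\rho$, then the privacy-exponent is
\[
\begin{cases}\rho\,(R_1\wedge R_2\wedge H)&\text{if }R_1+R_2>H,\\-\infty&\text{if }R_1+R_2<H.\end{cases}
\]
\end{theorem}

\begin{proof}
Assume without loss of generality that $R_2\le R_1$.

We first prove the converse. Apply Theorem~\ref{th:oneshot} to Memory~2 with side information $(T^n,Y_1^n)$, and to Memory~1 with side information $T^n$:
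\[
\Hr(Z^n|T^n,Y_1^n,Y_2^n)\ge\Hr(Z^n|T^n,Y_1^n)-nR_2\ge\Hr(Z^n|T^n)-n(R_1+R_2).
\]
By \eqref{eq:arikan}, $\AB$ grows exponentially if $R_1+R_2<H$. The first inequality and \eqref{eq:arikan} also give
\[
\AEve\le e^{\rho\Hr(Z^n|T^n,Y_1^n)}\le\bigl(1+n\log|\mathcal Z|\bigr)^\rho e^{n\rho R_2}\AB.
\]
Since Eve may ignore her reading, we also have $\AEve\le e^{\rho\Hr(Z^n|T^n)}$. These bounds establish the converse.

For the direct part we use the following result \cite[Theorem~12]{BHL}. For all positive integers $c_{\textnormal s},c_1,c_2$, Alice can choose hints $M_k$ in sets of size $c_{\textnormal s}c_k$ such that, if the hints are read perfectly, then
\begin{align}
\AB&<1+2^\rho(c_{\textnormal s}c_1c_2)^{-\rho}e^{\rho\Hr(Z^n|T^n)},\label{eq:bhlB}\\
\AEve&\ge\bigl(1+n\log|\mathcal Z|\bigr)^{-\rho}(c_1+c_2)^{-\rho}e^{\rho\Hr(Z^n|T^n)}.\label{eq:bhlE}
\end{align}
Let $\epsilon\in(0,R_2)$ satisfy $H+2\epsilon<R_1+R_2$, and set
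\[
a=R_2-\epsilon,\qquad r_1=[H-a+\epsilon]^+,\qquad r_2=r_1\wedge a,\qquad r_{\textnormal s}=a-r_2.
\]
Choose $c_\nu=\lceil e^{nr_\nu}\rceil$ for $\nu\in\{\textnormal s,1,2\}$. We have $r_{\textnormal s}+r_1=a\vee r_1<R_1$ and $r_{\textnormal s}+r_2=a<R_2$, so each hint can be written with a code satisfying \eqref{eq:toOne}.

Each reading $Y_k^n$ is a function of $M_k$ and of randomness that is independent of $(Z^n,T^n,M_1,M_2)$. By conditioning on this randomness we see that \eqref{eq:bhlE} continues to hold. Eve's exponent is thus at least
\[
\rho(H-r_1)=\rho\bigl(H\wedge(R_2-2\epsilon)\bigr).
\]

It remains to show that $\AB$ tends to one. Bob ranks the possible triples $(M_1,M_2,Z^n)$ in increasing order of
\[
\Gamma=G(M_1|Y_1^n)\,G(M_2|Y_2^n)\,G(Z^n|T^n,M_1,M_2),
\]
where the factors are the guessing functions from \eqref{eq:toOne} and \eqref{eq:bhlB}, and he guesses the passwords in that order. At most $g(1+\log g)^2$ triples of positive integers have product at most $g$, so he needs at most $\Gamma(1+\log\Gamma)^2$ guesses. This equals one if $\Gamma=1$. Otherwise $\Gamma^\rho\le(\Gamma^\rho-1)/(1-2^{-\rho})$, and $\log\Gamma=O(n)$. Hence,
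\[
\AB\le1+O(n^{2\rho})\bigl(\Ex[\Gamma^\rho]-1\bigr).
\]
Given $(Z^n,T^n,M_1,M_2)$, the two readings are independent. Since $r_{\textnormal s}+r_1+r_2\ge H+\epsilon$, it follows from \eqref{eq:toOne} and \eqref{eq:bhlB} that $\Ex[\Gamma^\rho]-1$ decays exponentially. Thus $\AB$ tends to one, and letting $\epsilon$ tend to zero concludes the proof.
\end{proof}

\section{Summary}\label{sec:summary}

The large deviations of a Gel'fand--Pinsker channel are governed by the single-letter function $E_0(\rho,Q)$ of \eqref{eq:E0}. It yields the guessing exponent at all rates and the reliability function above the critical rate, and feedback improves neither. It also yields the error exponent for large lists and, when the zero-error feedback capacity is positive, the error exponent and the listsize capacity with feedback. The converses rest on a tilted law that is constructed cell by cell together with the auxiliary chance variables. In the two-hint storage system, a defective memory provides the same privacy-exponent as an ideal disk whose rate is the memory's cutoff rate.

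\appendix

\section{A Proof of Lemma~\ref{le:E0}}\label{app:E0}

Fix $\pi$ and $\rho>0$, and view the objective in \eqref{eq:E0} as a convex function of the entries $V(y|u,s,x)$ for which $\pi(u,s,x)W(y|s,x)>0$. Suppose that one of these entries is zero, and consider $(1-t)V+tW$. By convexity $J$ increases by at most $O(t)$, whereas the relative entropy has derivative $-\infty$ at $t=0$. At a minimizer all these entries are therefore positive. At such points the objective is differentiable, and its partial derivative with respect to $V(y|u,s,x)$ is $\pi(u,s,x)$ times \eqref{eq:kkt}, up to a term that does not depend on $y$. Part~1 is thus the Lagrange condition for a convex function.

For Part~2, let $V$ be a minimizer for $\pi$. Keep $V$ and the conditional laws $\mu_u=\pi(\cdot,\cdot|u)$, and change only the PMF of $U$. By Carath\'eodory's theorem there is a PMF with at most $|\cS|+|\cY|$ mass points, all in the original support, that preserves the following $|\cS|+|\cY|-1$ quantities: all but one of the probabilities of $S$, all but one of those of $Y$, and the mean of
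\[
D\bigl(V(\cdot|u,\cdot,\cdot)\big\|W\big|\mu_u\bigr)+\rho\bigl(H(S|U=u)-H(Y|U=u)\bigr).
\]
The value of the objective at $V$ is then unchanged. So is \eqref{eq:kkt}, and hence $V$ is still a minimizer. We may thus fix $|\cU|=|\cS|+|\cY|$; for $\rho=0$ this is trivial. The objective is now jointly continuous in $(\rho,Q,\pi_{U,X|S},V)$, and the last two arguments range over fixed compact sets. This proves Part~2.

For Part~3, note that $E_0(\rho,Q)/\rho$ is a supremum of minima of the functions $J(\pi,V)+D(V\|W|\pi)/\rho$, which are nonincreasing in $\rho$. A constant $U$ shows that $E_0\ge0$. The choice $V=W$ gives the remaining claims.\qed

\section{A Proof of the Direct Parts of Theorems~\ref{th:cutoff} and \ref{th:sp}}\label{app:direct}

We use the construction of \cite{MW} and standard estimates on types \cite{CK}. Fix $\epsilon>0$, a positive integer $L$, and $|\cU|=|\cS|+|\cY|$. For every type $Q$ on $\cS$ of denominator $n$, let some $\rho_Q\in[0,L]$ be given. By rounding an optimal $\pi$ and by uniform continuity, for all large $n$ there are joint types $\pi^Q$ of $\cS$-marginal $Q$ such that
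\begin{equation}\label{eq:round}
\min_V\bigl\{D(V\|W|\pi^Q)+\rho_QJ(\pi^Q,V)\bigr\}\ge E_0(\rho_Q,Q)-\epsilon.
\end{equation}
Let $I_Q$ denote $I(U;S)$ under $\pi^Q$.

\medskip\noindent\textbf{The code.}
For every pair $(m,Q)$, draw a bin of $\lceil e^{n(I_Q+\epsilon)}\rceil$ codewords independently and uniformly from the type class of the $\cU$-marginal of $\pi^Q$. Given $m$ and a state sequence of type $Q$, the writer picks from Bin~$(m,Q)$ the first codeword whose joint type with the states is the $(\cU\times\cS)$-marginal of $\pi^Q$. She then writes a sequence that completes the joint type to $\pi^Q$. Each codeword qualifies with probability at least $(n+1)^{-|\cU||\cS|}e^{-nI_Q}$, so the probability that none does is doubly-exponentially small. This event contributes negligibly to the probability of error and, since $G\le|\cM|$, to the guessing moment. We disregard it below.

The reader assigns to a codeword in Bin~$(m',Q')$ a score equal to its empirical mutual information with $Y^n$ minus $I_{Q'}$. The score of a message is the largest score in its bins. He ranks the messages by decreasing score, and $G$ denotes the rank of $M$.

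\medskip\noindent\textbf{The rank.}
Condition on $M$, its bins, $S^n$, and $Y^n$. Let $Q$ be the type of $S^n$, and let $V$ be the conditional type of $Y^n$ given the codeword, the states, and the inputs. The score of $M$ is at least $J=J(\pi^Q,V)$. A codeword in Bin~$(m',Q')$ with $m'\ne M$ scores at least $J$ with probability at most a polynomial in $n$ times $e^{-n(J+I_{Q'})}$. For large $n$, each other message thus scores at least $J$ with probability at most $e^{-n(J-2\epsilon)}$, independently of the others. Hence $G\le1+F$, where $F$ is binomial with mean at most
\[
\xi=e^{n(R-J+2\epsilon)}.
\]
The pair $(Q,V)$ occurs with probability at most $e^{-n(D(Q\|P_S)+D(V\|W|\pi^Q))}$. By \eqref{eq:round},
\begin{equation}\label{eq:xi}
\Ex\bigl[\xi^{\rho_Q}\bigr]\le e^{o(n)}\max_Q\exp\Bigl(-n\bigl(D(Q\|P_S)+E_0(\rho_Q,Q)-\rho_QR-(2L+1)\epsilon\bigr)\Bigr).
\end{equation}

\medskip\noindent\textbf{Decoding.}
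The reader outputs the $L$ messages of highest score. The conditional probability that $F\ge L$ is at most $1\wedge\xi^L\le\xi^{\rho_Q}$. Let $\rho_Q$ maximize $E_0(\rho,Q)-\rho R$ over $[0,L]$. Since $\epsilon$ is arbitrary, \eqref{eq:xi} yields \eqref{eq:direct}.

\medskip\noindent\textbf{Guessing.}
Let $L=\lceil\rho\rceil$ and $\rho_Q=\rho$ for all $Q$. The $j$-th factorial moment of $F$ is at most $\xi^j$, so its $L$-th moment is at most $L^L(\xi\vee\xi^L)$. If $\rho\ge1$ and $\xi\le1$, we use $F^\rho\le F^L$; in the other cases we use Jensen's inequality. In all cases the conditional mean of $F^\rho$ is at most $L^L(\xi^\rho+\xi^{\rho\wedge1})$. Since $(1+F)^\rho\le1+2^\rho F^\rho$, another application of Jensen's inequality gives
\[
\Ex[G^\rho]\le1+2^\rho L^L\Bigl(\Ex[\xi^\rho]+\Ex[\xi^\rho]^{(\rho\wedge1)/\rho}\Bigr).
\]
By \eqref{eq:xi} and \eqref{eq:Rc},
\[
\Ex[\xi^\rho]\le\exp\Bigl(n\bigl(\rho(R-\Rc(\rho))+(2L+1)\epsilon+o(1)\bigr)\Bigr).
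\]
This proves that the exponent in Theorem~\ref{th:cutoff} is achievable. It also shows that $\Ex[G^\rho]-1$ decays exponentially if $R<\Rc(\rho)$ and $\epsilon$ is small. To obtain \eqref{eq:toOne}, apply this at a slightly larger rate and discard the worse half of the messages, which cannot increase the rank of any remaining message.\qed

\end{document}
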